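\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tn}{\mathfrak{t}_n}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\code}{\mathsf{c}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cvd}{\xrightarrow[n\to\infty]{(d)}}
\newcommand{\cv}{\xrightarrow[n\to\infty]{}}

\title{A short proof of the limit theorems for\\ non-generic Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

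\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Kortchemski's theorems on the condensation and
the logarithmic height of size-conditioned subcritical Galton--Watson trees
with regularly varying offspring distribution. The conditioned tree is close in
total variation to a tree built explicitly from an unconditioned forest. We
deduce this from the law of large numbers and one inequality, proved by a short
induction from the size-biasing identity. No large deviation theorem,
exponential moment or local convergence of trees is used.

\medskip\noindent
{\footnotesize\emph{Keywords.} \textsc{Condensation, Galton--Watson trees,
Size-biasing, Renewal theorem.}}

\smallskip\noindent
{\footnotesize\emph{AMS subject classifications.} Primary 60J80, 60F17;
secondary 60K05, 05C05.}
\end{abstract}

\section*{Introduction}

A subcritical Galton--Watson tree with power-law offspring distribution, when
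forced to have $n$ vertices, produces one vertex with a number of children
proportional to $n$. Jonsson \& Stef\'ansson \cite{JS11} proved that this
\emph{condensation} occurs, and Janson \cite[Theorem 19.34]{Jan12} found the
fluctuations of the largest degree. Kortchemski \cite{Kor15} extended both
results to regularly varying offspring distributions and described the geometry
of the tree, showing in particular that its height is logarithmic. We reprove
the six theorems stated in the introduction of \cite{Kor15}, under their
original hypotheses.

\paragraph{Earlier proofs.}
The difficulty is to exclude the possibility that many vertices of moderate
degree share the excess. In \cite{Kor15} this is done by quoting the local
large deviation theorem of Denisov, Dieker \& Shneer \cite{DDS08} and the
conditional limit theorem of Armend\'ariz \& Loulakis \cite{AL11}. Stufler's
refinements \cite{Stu20} rest on the same two results. In the Cauchy case,
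Kortchemski \& Vetter \cite{KV25} replace the first one by estimates of Berger
\cite{Ber19}. Janson's argument, which concerns the degrees for asymptotically
pure power laws, is direct. It separates cases according to the number and the
size of the large degrees, and uses exponential moments of truncated variables.
Here the difficulty is settled by Lemma \ref{lem:key}, in which subcriticality
makes a linear recursion contracting.

\paragraph{Notation and assumptions.}
Fix $\theta>1$ and a probability distribution $\mu$ on $\{0,1,2,\ldots\}$ such
that
\begin{equation}
\m:=\sum_{k\ge0}k\mu_k\in(0,1),\qquad
\mu_k=\frac{\cL(k)}{k^{1+\theta}}\quad(k\ge1),\tag{$H_\theta$}
\end{equation}
with $\cL$ slowly varying. Put $\gamma=1-\m$. Let $\tau$ be a Galton--Watson
tree with offspring distribution $\mu$. For $n$ large, let $\tn$ have the law
of $\tau$ given that its number of vertices $|\tau|$ is $n$.

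The vertices of a tree $t$ are indexed from $0$ in lexicographical order. We
write $\Delta(t)$ for the largest out-degree, $u_\star(t)$ for the first vertex
attaining it, $U(t)$ for the index of this vertex and $|u_\star(t)|$ for its
generation. The space $\D$ of real c\`adl\`ag functions on $[0,1]$ carries the
Skorokhod $J_1$-topology. Finally, $Y$ is the spectrally positive L\'evy
process with $\E[e^{-\lambda Y_s}]=\exp(s\lambda^{2\wedge\theta})$.

\paragraph{Condensation.}
The first result describes the two largest degrees.

\begin{thmintro}\label{thm:cond}
There is a sequence $B_n=L(n)n^{1/(2\wedge\theta)}$, with $L$ slowly varying,
for which the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] $\Delta(\tn)/(\gamma n)\to1$ in probability.
\item[(ii)] Let $D_n$ be the largest out-degree among the vertices other than
$u_\star(\tn)$. If $\theta\ge2$, then $D_n/B_n\to0$ in probability. If
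$\theta<2$, then
\[
\PP(D_n/B_n\le u)\cv\exp\Big(\frac{u^{-\theta}}{\Gamma(1-\theta)}\Big),
\qquad u\ge0,
\]
where the limit is read as $0$ for $u=0$.
\item[(iii)] $(\Delta(\tn)-\gamma n)/B_n\to-Y_1$ in distribution.
\end{enumerate}
\end{thmintro}

\paragraph{Position of the condensation vertex.}
This vertex stays near the root.

\begin{thmintro}\label{thm:loc}
For every $i\ge0$,
\[
\PP(U(\tn)=i)\cv\gamma\,\PP(|\tau|\ge i+1),\qquad
\PP(|u_\star(\tn)|=i)\cv\gamma\,\m^i .
\]
\end{thmintro}

Let $\xi_j(t)$ be the size of the subtree rooted at the $j$-th child of
$u_\star(t)$, and let $Z_j(t)=\xi_1(t)+\dots+\xi_j(t)$.

\begin{thmintro}\label{thm:sub}
In the space $\D$,
\[
\Big(\frac{Z_{\fl{\Delta(\tn)s}}(\tn)-\Delta(\tn)s/\gamma}{B_n}\Big)_{0\le s\le1}
\cvd\big(Y_s/\gamma\big)_{0\le s\le1}.
\]
\end{thmintro}

\begin{corintro}\label{cor:sub}
If $\theta\ge2$, then $\max_j\xi_j(\tn)/B_n\to0$ in probability. If $\theta<2$,
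then
\[
\PP\Big(\max_j\xi_j(\tn)\le uB_n\Big)\cv
\exp\Big(\frac{(\gamma u)^{-\theta}}{\Gamma(1-\theta)}\Big),\qquad u>0.
\]
\end{corintro}

\paragraph{Height.}
Let $H_i(t)$ be the generation of the vertex of index $i$, and let
$\Ht(t)=\max_iH_i(t)$.

\begin{thmintro}\label{thm:height}
Whenever $\lambda_n\to\infty$,
\[
\PP\Big(\Big|\Ht(\tn)-\frac{\ln n}{\ln(1/\m)}\Big|\le\lambda_n\Big)\cv1 .
\]
\end{thmintro}

\begin{thmintro}\label{thm:GH}
The trees $\tn$, with graph distance divided by $\ln n$, do not form a tight
sequence for the Gromov--Hausdorff topology.
\end{thmintro}

\begin{thmintro}\label{thm:fdd}
Let $\mathbf e_0,\mathbf e_1,\ldots$ be independent, with
$\PP(\mathbf e_j=i)=\gamma\m^i$ for $i\ge0$. For $0<s_1<\dots<s_k<1$,
\[
\big(H_{\fl{ns_j}}(\tn)\big)_{1\le j\le k}\cvd
(1+\mathbf e_0+\mathbf e_j)_{1\le j\le k}.
\]
\end{thmintro}

\paragraph{The method and its sources.}
Explore a sequence of independent copies of $\tau$ depth first, and stop at the
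$n$-th vertex. Finish the tree under exploration by grafting onto it all the
trees already completed, giving the current vertex as many children as this
requires. Theorem \ref{thm:main} says that the resulting tree is close to $\tn$
in total variation. All the statements above are then read off from the
unconditioned forest.

Several ingredients come from earlier work. Listing the degrees cyclically from
the condensation vertex is an idea of \cite[Section 2.2]{Kor15}. Theorem
\ref{thm:main} is a reformulation of the approximation obtained there, and
Stufler \cite[Section 1.2]{Stu20} has a related description by a stopped
sequence of independent trees. The change of measure in its proof appears, for
random walks, in \cite{AL11}. The size-biasing identity \eqref{eq:sb} is
classical: it underlies Panjer's recursion \cite{Pan81} and the use of
size-biased sampling for condensing particle systems \cite{JCG20}. Arratia \&
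Baxendale \cite{AB15}, following Ghosh \& Goldstein \cite{GG11}, obtain tail
bounds by iterating it when the size-bias increment is bounded. Our
contribution is the weighted local bound of Lemma \ref{lem:key}, which we have
not found in the literature, and the short route from it to Theorems
\ref{thm:cond}--\ref{thm:fdd}.

\medskip
Section \ref{sec:trees} contains the construction and the textbook facts that
we use. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:ext}
comments on their scope.

\section{Galton--Watson trees}\label{sec:trees}

\subsection{Coding by words}

Trees are finite, rooted and ordered, and $k_u(t)$ is the number of children of
$u$ in $t$. Thus $\PP(\tau=t)=\prod_{u\in t}\mu_{k_u(t)}$. Generation $h$ of
$\tau$ has mean size $\m^h$, so $\E|\tau|=1/\gamma$. A \emph{pointed tree} is a
pair $(t,u)$ with $u\in t$.

The \emph{code} $\code(t)$ is the list of the out-degrees of $t$ in
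lexicographical order (see \cite[Section 1]{LG05}). To recover $t$, start with
one vacant place, for the root. On reading a letter $x$, put a vertex in the
first vacant place and create $x$ vacant places for its children. After
$x_1\cdots x_i$ has been read there are $1+\sum_{l\le i}(x_l-1)$ vacant places.
They are children of the last vertex placed, which come first, or of its
ancestors. A word is a code if and only if the vacant places run out exactly at
its last letter.

Let $X_1,X_2,\ldots$ be independent with law $\mu$, and set
\[
S_n=X_1+\dots+X_n,\qquad M_n=\max_{i\le n}X_i,\qquad S_0=M_0=0 .
\]
The infinite word $X_1X_2\cdots$ factors as $\code(\tau_1)\code(\tau_2)\cdots$,
where the $\tau_i$ are independent copies of $\tau$. Put $\sigma_0=0$ and
$\sigma_j=|\tau_1|+\dots+|\tau_j|$. The letter $X_j$ corresponds to a vertex of
this forest, called the vertex of \emph{rank} $j$. Let $\Pi_j$ be the tree
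containing it, pointed at it. Let $U_j$ and $h_j$ be its index and its
generation in that tree.

\subsection{Cyclic shifts and the tree $T_n$}

The cycle lemma \cite{DM47} (see also \cite[Section 6.1]{Pit06}) states that,
among the $n$ cyclic shifts of a word of $n$ nonnegative integers with sum
$n-1$, exactly one is a code. Such words are therefore in bijection with
pointed trees $(t,u)$ of size $n$: one reads $\code(t)$ cyclically so as to end
with the letter of $u$. Since $t$ can be pointed in $n$ ways,
\begin{equation}\label{eq:cyc}
\PP(|\tau|=n,\ \Delta(\tau)\le b)=\frac1n\,\PP(S_n=n-1,\ M_n\le b).
\end{equation}

\begin{defn}
Set $K_n=n-1-S_{n-1}$. If $K_n\ge0$, let $(T_n,v_n)$ be the pointed tree
corresponding to the word $X_1\cdots X_{n-1}K_n$. Otherwise $(T_n,v_n)$ takes a
cemetery value.
\end{defn}

The vertex $v_n$ has $K_n$ children, and the other out-degrees of $T_n$ are
$X_1,\ldots,X_{n-1}$. By the strong law of large numbers, almost surely
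\begin{equation}\label{eq:lln}
K_n/n\to\gamma,\qquad M_n/n\to0,\qquad \sigma_n/n\to1/\gamma .
\end{equation}

\begin{lem}\label{lem:shape}
Suppose that $K_n\ge0$. In $T_n$, the vertex $v_n$ has index $U_n$ and
generation $h_n$, and the subtrees rooted at its children are
$\tau_1,\ldots,\tau_{K_n}$, in this order. Moreover,
\begin{equation}\label{eq:sandwich}
\max_{i\le K_n}\Ht(\tau_i)\le\Ht(T_n)\le h_n+1+\max_{i\le n}\Ht(\tau_i).
\end{equation}
\end{lem}

\begin{proof}
Write $X_1\cdots X_{n-1}=\code(\tau_1)\cdots\code(\tau_N)\,w$, where $N<n$ and
$w$ consists of the first $U_n$ letters of $\code(\tau_{N+1})$. Decode the
cyclic shift
\[
w\,K_n\,\code(\tau_1)\cdots\code(\tau_N).
\]
Reading $wK_n$ places the first $U_n+1$ vertices of $\tau_{N+1}$ and gives the
last of them $K_n$ children. The whole word has sum $n-1$ and $\code(\tau_i)$
has sum $|\tau_i|-1$, so exactly $N$ places are now vacant. The rest of the
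word fills them with $\tau_1,\ldots,\tau_N$. Hence this shift is the code of
$T_n$. The first $K_n$ of these places are the children of $v_n$, and all $N$
have generation at most $h_n+1$. The assertions follow.
\end{proof}

\subsection{Regular variation and classical limit theorems}\label{sec:facts}

We use the following three facts.
\begin{enumerate}
\item[(F1)] As $x\to\infty$, $\cL(ax)/\cL(x)\to1$ uniformly for $a$ in compact
subsets of $(0,\infty)$, and $\max_{1\le k\le x}k\cL(k)\sim x\cL(x)$
\cite[Theorems 1.2.1 and 1.5.3]{BGT87}.
\item[(F2)] Under $(H_\theta)$, $\mu$ is attracted to a stable law of index
$2\wedge\theta$. So there is $B_n=L(n)n^{1/(2\wedge\theta)}$, with $L$ slowly
varying, such that the processes
\[
Y^n_s=\big(S_{\fl{ns}}-\m\fl{ns}\big)/B_n,\qquad0\le s\le1,
\]
converge in distribution to $Y$ in $\D$ \cite[Section XVII.5]{Fel71},
\cite{Sko57}. This is our choice of $B_n$. If $\mu$ has finite variance
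$\sigma^2$, one can take $B_n=\sigma\sqrt{n/2}$.
\item[(F3)] Since $\PP(|\tau|=1)>0$ and $\E|\tau|=1/\gamma$, the renewal
theorem \cite{EFP49} gives
$r_g:=\PP(g\in\{\sigma_0,\sigma_1,\ldots\})\to\gamma$ as $g\to\infty$.
\end{enumerate}

\section{Proofs of the limit theorems}\label{sec:proofs}

\subsection{Removing the conditioning}

The next lemma holds for every distribution $\mu$ on the nonnegative integers
with finite mean $\m$.

\begin{lem}\label{lem:key}
Let $c>\m$ and $r>0$. There is $C=C(\m,c,r)$ such that, for all $n\ge1$,
$b\ge1$ and all integers $x>cn$,
\[
\PP(S_n=x,\ M_n\le b)\le\frac{C}{(x-cn)^r}\,\max_{1\le k\le b}k^{r+1}\mu_k .
\]
\end{lem}

\begin{proof}
Call the last maximum $G$. Put $p_n(x)=\PP(S_n=x,\,M_n\le b)$ and
$A_n=\max_x(x-cn)_+^r\,p_n(x)$, so that $A_0=0$. On the event defining
$p_n(x)$, the variables $X_1,\ldots,X_n$ are exchangeable and add up to $x$.
Hence
\begin{equation}\label{eq:sb}
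x\,p_n(x)=n\sum_{1\le k\le b}k\mu_k\,p_{n-1}(x-k).
\end{equation}
Choose $\delta\in(0,1)$ with $\rho:=(\m/c)(1-\delta)^{-r}<1$. Suppose that
$y=x-cn>0$, and multiply \eqref{eq:sb} by $y^r/x$, noting that $n/x\le1/c$.
\begin{itemize}
\item If $k\le\delta y$, then $x-k-c(n-1)\ge(1-\delta)y$, so
$y^rp_{n-1}(x-k)\le(1-\delta)^{-r}A_{n-1}$. The remaining factors $k\mu_k$ sum
to at most $\m$.
\item If $k>\delta y$, then $y^rk\mu_k\le\delta^{-r}G$. The remaining factors
$p_{n-1}(x-k)$ sum to at most $1$.
\end{itemize}
Thus $A_n\le\rho A_{n-1}+G/(c\delta^r)$, and by induction
$A_n\le G/(c\delta^r(1-\rho))$.
\end{proof}

\begin{thm}\label{thm:main}
As $n\to\infty$, we have $\PP(|\tau|=n)\sim\mu_{\fl{\gamma n}}$, and the total
variation distance between the laws of $(\tn,u_\star(\tn))$ and $(T_n,v_n)$
tends to $0$.
\end{thm}

\begin{proof}
A pointed tree $(t,u)$ of size $n$ comes from exactly one value of
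$(X_1,\ldots,X_{n-1})$, which lists the out-degrees of the vertices other than
$u$. Therefore
\[
\PP(\tau=t)=\mu_{k_u(t)}\,\PP\big((T_n,v_n)=(t,u)\big).
\]
Let $R_n=\mu_{K_n}/\mu_{\fl{\gamma n}}$ if $K_n\ge0$ and $v_n=u_\star(T_n)$,
and let $R_n=0$ otherwise. Take $u=u_\star(t)$ above and sum over $t$. For
every set $A$ of pointed trees, we get
\begin{equation}\label{eq:density}
\PP\big(|\tau|=n,\ (\tau,u_\star(\tau))\in A\big)
=\mu_{\fl{\gamma n}}\,\E\big[R_n;\,(T_n,v_n)\in A\big].
\end{equation}
Both assertions will thus follow from $\E|R_n-1|\to0$.

By \eqref{eq:lln}, almost surely $K_n>M_{n-1}$ for large $n$, and then
$v_n=u_\star(T_n)$. So $R_n\to1$ almost surely, by \eqref{eq:lln} and (F1). Fix
$\varepsilon\in(0,\gamma)$. On $\{K_n>\varepsilon n\}$ we have
$K_n/n\in[\varepsilon,1]$, so (F1) bounds $R_n$ by a constant for large $n$.
Since $\PP(K_n\le\varepsilon n)\to0$, bounded convergence gives
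\[
\limsup_n\E|R_n-1|\le\limsup_n\E[R_n;\,K_n\le\varepsilon n].
\]
Now use \eqref{eq:density}, \eqref{eq:cyc} and Lemma \ref{lem:key} with
$c=1-\gamma/2$ and $r=1+\theta$:
\[
\E[R_n;\,K_n\le\varepsilon n]
=\frac{\PP(S_n=n-1,\ M_n\le\varepsilon n)}{n\,\mu_{\fl{\gamma n}}}
\le\frac{C\max_{1\le k\le\varepsilon n}k\cL(k)}
{n\,\mu_{\fl{\gamma n}}\,(\gamma n/2-1)^{1+\theta}} .
\]
By (F1), the right-hand side tends to $2^{1+\theta}C\varepsilon$. As $C$ does
not depend on $\varepsilon$, letting $\varepsilon\to0$ finishes the proof.
\end{proof}

It now suffices to prove each theorem with $(T_n,v_n)$ in place of
$(\tn,u_\star(\tn))$. In doing so we ignore the event $\{K_n<0\}$, whose
probability tends to $0$.

\subsection{The two largest degrees}

The map $J(f)=\sup_{0<s\le1}|f(s)-f(s-)|$ is continuous on $\D$. If
$\theta\ge2$, then $Y$ is continuous and $J(Y)=0$. If $\theta<2$, the jump
sizes of $Y$ on $[0,1]$ form a Poisson process on $(0,\infty)$ of intensity
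$x^{-1-\theta}dx/\Gamma(-\theta)$, so that
\begin{equation}\label{eq:J}
\PP(J(Y)\le u)=\exp\Big(-\frac{u^{-\theta}}{\theta\,\Gamma(-\theta)}\Big)
=\exp\Big(\frac{u^{-\theta}}{\Gamma(1-\theta)}\Big),\qquad u>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
We may replace $(\Delta(\tn),D_n)$ by $(K_n,M_{n-1})$. Then (i) is contained in
\eqref{eq:lln}. Moreover
\[
\big|M_{n-1}-B_{n-1}J(Y^{n-1})\big|\le1,\qquad
K_n-\gamma n=-B_{n-1}Y^{n-1}_1-\gamma .
\]
Since $B_{n-1}\sim B_n\to\infty$, (ii) and (iii) follow from (F2) and
\eqref{eq:J}.
\end{proof}

\subsection{Location of the condensation vertex}

Set $\pi(t,u)=\gamma\,\PP(\tau=t)$ for every pointed tree $(t,u)$. This is a
probability distribution, because $\E|\tau|=1/\gamma$. Under $\pi$, the
distinguished vertex has index $i$ with probability
$\gamma\,\PP(|\tau|\ge i+1)$, and generation $i$ with probability $\gamma\m^i$.

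\begin{lem}\label{lem:renewal}
Fix $k\ge1$. As $j_1,\,j_2-j_1,\ldots,j_k-j_{k-1}$ tend to $+\infty$, the law
of $(\Pi_{j_1},\ldots,\Pi_{j_k})$ converges to $\pi^{\otimes k}$ in total
variation.
\end{lem}

\begin{proof}
Fix pointed trees $(t_l,u_l)$, $1\le l\le k$. The condition
$\Pi_{j_l}=(t_l,u_l)$ determines the interval of ranks occupied by $t_l$. These
intervals are eventually disjoint, and the length $g_l$ of the gap preceding
the $l$-th one tends to infinity. All $k$ conditions hold exactly when the
forest begins with some trees of total size $g_1$, then $t_1$, then some trees
of total size $g_2$, then $t_2$, and so on. This has probability
$\prod_lr_{g_l}\PP(\tau=t_l)$, which tends to $\prod_l\pi(t_l,u_l)$ by (F3).
Scheff\'e's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
By Lemma \ref{lem:shape}, the index and the generation of $v_n$ are those of
the distinguished vertex of $\Pi_n$. Apply Lemma \ref{lem:renewal} with $k=1$.
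\end{proof}

\subsection{Subtrees above the condensation vertex}

We recall a standard property of time changes. Let $f_n\to f$ in $\D$, with $f$
continuous at $1$. Let $\phi_n:[0,1]\to[0,1]$ be nondecreasing c\`adl\`ag
functions converging uniformly to the identity. Then $f_n\circ\phi_n\to f$ in
$\D$. Indeed, $f_n=f\circ\psi_n+o(1)$ uniformly, for increasing homeomorphisms
$\psi_n$ tending to the identity. Replacing $\phi_n$ by $\psi_n\circ\phi_n$, we
may assume that $f_n=f$. By uniform approximation, we may also assume that $f$
is a step function with jumps in $(0,1)$. For large $n$, $f\circ\phi_n$ then
takes the same successive values as $f$, and its jump times converge to those
of $f$.

\begin{proof}[Proof of Theorem \ref{thm:sub} and Corollary \ref{cor:sub}]
By Lemma \ref{lem:shape}, we may replace $\Delta(\tn)$ by $K_n$ and $Z_j(\tn)$
by $\sigma_j$. Counting the edges of the first $j$ trees gives
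$S_{\sigma_j}=\sigma_j-j$, that is, $S_{\sigma_j}-\m\sigma_j=\gamma\sigma_j-j$.
With $\phi_n(s)=\sigma_{\fl{K_ns}}/n\in[0,1]$, this reads
\[
\frac{\sigma_{\fl{K_ns}}-\fl{K_ns}/\gamma}{B_n}=\frac1\gamma\,Y^n_{\phi_n(s)} .
\]
By \eqref{eq:lln} and monotonicity, $\phi_n$ converges uniformly to the
identity, almost surely. Also $Y$ is almost surely continuous at $1$. By (F2)
and the property just recalled, the right-hand side converges in distribution
to $Y/\gamma$. Changing the centering to $K_ns/\gamma$ costs at most
$1/(\gamma B_n)$, which proves the theorem. The corollary follows on applying
$J$ and using \eqref{eq:J}.
\end{proof}

\subsection{Height and absence of a scaling limit}

Put $Q_h=\PP(\Ht(\tau)\ge h)>0$. We need the classical estimate \cite{HSV67}
\begin{equation}\label{eq:Q}
\kappa\,\m^h\le Q_h\le\m^h\qquad(h=0,1,2,\ldots)
\end{equation}
for some $\kappa>0$, and include its proof. We have $Q_0=1$ and
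$Q_{h+1}=\E[1-(1-Q_h)^{X_1}]$. For $q\in[0,1]$ and integers $k\ge0$,
\[
0\le kq-\big(1-(1-q)^k\big)\le kq\min(1,kq).
\]
This gives first $Q_h\le\m^h$, and then
\[
0\le1-\frac{Q_{h+1}}{\m Q_h}\le\frac1\m\,\E\big[X_1\min(1,X_1\m^h)\big].
\]
The right-hand side is summable in $h$, because
$\sum_h\min(1,k\m^h)=O(1+\ln k)$ and $\sum_{k\ge1}\mu_kk\ln k<\infty$. So the
product $\kappa$ of the positive ratios $Q_{h+1}/(\m Q_h)$ is positive, which
proves \eqref{eq:Q}.

\begin{proof}[Proof of Theorem \ref{thm:height}]
Let $\ell_n=\ln n/\ln(1/\m)$, so that $\m^{\ell_n}=1/n$, and fix an integer
$\lambda\ge1$. By \eqref{eq:sandwich} and \eqref{eq:Q}, for large $n$,
\begin{align*}
\PP(\Ht(T_n)<\ell_n-\lambda)
&\le\PP(K_n<\gamma n/2)+\big(1-\kappa\m^{1-\lambda}/n\big)^{\fl{\gamma n/2}},\\
\PP(\Ht(T_n)>\ell_n+2\lambda+1)
&\le\PP(h_n\ge\lambda)+n\,\m^{\ell_n+\lambda}.
\end{align*}
By \eqref{eq:lln} and Lemma \ref{lem:renewal}, these bounds converge to
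$\exp(-\kappa\gamma\m^{1-\lambda}/2)$ and $2\m^\lambda$. Both limits tend to
$0$ as $\lambda\to\infty$. Hence $\Ht(\tn)-\ell_n$ is tight, which is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GH}]
The number of $i\le\gamma n/2$ with $\Ht(\tau_i)\ge\ell_n/2$ is binomial, with
mean of order $\sqrt n$ by \eqref{eq:Q}. It therefore tends to infinity in
probability. With probability tending to $1$, all these trees are grafted on
$v_n$. Choosing a highest vertex in each gives points at mutual distances at
least $\ell_n$, that is, at least $\eta=1/\ln(1/\m)$ after rescaling.

On the other hand, a compact set for the Gromov--Hausdorff topology is covered
by finitely many balls of radius $\eta/4$, each centered at a compact metric
space. So the $\eta$-separated subsets of its members have bounded cardinality.
The probability that the rescaled tree belongs to such a set thus tends to $0$.
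\end{proof}

\subsection{Marginals of the height function}

\begin{proof}[Proof of Theorem \ref{thm:fdd}]
By Lemma \ref{lem:shape}, $H_{U_n+j}(T_n)=1+h_n+h_j$ for
$1\le j\le\sigma_{K_n}$. The sequence $U_n$ is tight, and $\sigma_{K_n}/n\to1$
by \eqref{eq:lln}. So, with probability tending to $1$,
\[
H_{\fl{ns_l}}(T_n)=1+h_n+h_{\fl{ns_l}-U_n},\qquad1\le l\le k .
\]
Fix $i\ge0$ and apply Lemma \ref{lem:renewal} to the deterministic ranks
$\fl{ns_1}-i,\ldots,\fl{ns_k}-i,\,n$. For integers $a_0,\ldots,a_k\ge0$, it
gives
\begin{multline*}
\PP\big(U_n=i,\ h_n=a_0,\ h_{\fl{ns_l}-i}=a_l\text{ for }1\le l\le k\big)\\
\cv\pi(\text{index}=i,\ \text{generation}=a_0)\prod_{l=1}^k\gamma\m^{a_l}.
\end{multline*}
Tightness of $U_n$ allows us to sum over $i$. The limit is then
$\prod_{l=0}^k\gamma\m^{a_l}$, as required.
\end{proof}

\section{Extensions and comments}\label{sec:ext}

\textbf{What is no longer needed.}
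The proof of Theorem \ref{thm:main} uses only Lemma \ref{lem:key}, the cycle
lemma, the law of large numbers and (F1). The local large deviation estimate
$\PP(S_n=n-1)\sim n\mu_{\fl{\gamma n}}$ (see \cite{Don89,DDS08}), which is the
starting point of \cite{Kor15}, comes out as a consequence, by \eqref{eq:cyc}.
Lemma \ref{lem:shape} identifies all the subtrees above $v_n$ at once, so no
reversal argument is required to reach the last ones. The renewal theorem takes
the place of the local convergence of $\tn$ proved in \cite{JS11,Jan12}.
Finally, Theorem \ref{thm:sub} is obtained by a time change of the original
walk, so there is no second norming sequence to compare with $B_n$.

\medskip
\textbf{The Cauchy case.}
The inequality $\theta>1$ was used only for (F2) and to ensure that
$\sum_{k\ge1}\mu_kk\ln k<\infty$. When $\theta=1$ and $\m<1$, the proofs of
Theorems \ref{thm:main}, \ref{thm:cond}(i), \ref{thm:loc} and \ref{thm:fdd}
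therefore apply unchanged. So do those of Theorems \ref{thm:height} and
\ref{thm:GH} if that series converges. This recovers assertions (i), (ii) and
the ``if'' part of (iii)(b) in \cite[Theorem 1.1]{KV25}, without the estimates
of \cite{Ber19}.

\end{document}
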